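\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Three Types of Cards in the Kelly--Ulam Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph on at least three vertices is reconstructible if its deck contains at most three isomorphism types of cards. This extends Zinchenko's theorem on two types. With no assumption on the number of card types, we also reconstruct every graph whose degree partition is equitable and which has no three consecutive degrees.
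\end{abstract}

\section{Introduction}
The \emph{cards} of a graph $G$ are its subgraphs $G-v$, and its \emph{deck} is the multiset of their isomorphism types. The conjecture of Kelly and Ulam \cite{Kelly,Ulam} says that every graph with at least three vertices is \emph{reconstructible}, that is, determined up to isomorphism by its deck. Among the known cases are:
\begin{enumerate}
\item trees, disconnected graphs and regular graphs \cite{Kelly,BH};
\item graphs with at most $13$ vertices \cite{McKay};
\item graphs with a card none of whose eigenvectors is orthogonal to the all-ones vector \cite{GM}.
\end{enumerate}
Graphs with two distinct degrees are edge-reconstructible \cite{MEH}, but as far as we know their vertex reconstruction is open.

Write $t(G)$ for the number of different isomorphism types in the deck. Graphs with $t(G)=1$ are regular, and Zinchenko \cite{Z} recently settled the case $t(G)=2$. We take from \cite{Z} the idea of comparing extensions of a card through an eigenvector equation, the identity \eqref{link}, the rank argument that produces a module, and the two arguments in Corollary \ref{nosystem}. All of them are proved again here in the form we need.

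With three types, the degree of a vertex need not determine its card, and replacing one extension by another may change the card of a vertex without changing its degree. We control this through the resolvent of the adjacency matrix.

\subsection{Organization of the paper}
We prove two theorems.

\begin{thm}\label{main}
Every graph $G$ with at least three vertices and $t(G)\le3$ is reconstructible. In particular, this holds if the automorphism group of $G$ has at most three vertex orbits.
\end{thm}

\begin{thm}\label{equit}
Let $G$ have at least three vertices. Suppose that its partition by degrees is equitable and that no three consecutive integers are all degrees of $G$. Then $G$ is reconstructible. In particular, this holds if $G$ has an equitable partition into two cells.
\end{thm}

Each of them contains the theorem of \cite{Z}, and the second places no bound on $t(G)$. We do not settle the case $t(G)\ge4$, nor that of an arbitrary equitable degree partition.

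Section 2 reduces Theorem \ref{main} to three cases. Section 3 proves Theorem \ref{equit}, which is the first case. Section 4 treats the second. For the third, Sections 5 and 6 establish identities, Section 7 derives the structure of a counterexample, and Section 8 gives the contradiction.

\subsection{Preliminaries}
Graphs are finite, simple and undirected. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, $A_K$ for the adjacency matrix of $K$, and $a_K(v)$ for its column at $v$. The indicator vector of a set $S$ is $\one_S$, that of a vertex $v$ is $\e_v$, and $[\,\cdot\,]$ is the truth value of a statement. Scalars stand for scalar matrices where appropriate.

A partition is \emph{equitable} if the number of neighbours of a vertex in each cell depends only on the cell containing the vertex. A set $B$ is a \emph{module} if each vertex outside $B$ is adjacent to all or to none of $B$. The number of induced embeddings of $F$ in $K$ is $\emb(F,K)$.

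We use two classical facts about graphs $K,K'$ with the same deck and $n\ge3$ vertices. By Kelly's lemma \cite{Kelly,BH}, $\emb(F,K)=\emb(F,K')$ whenever $F$ has fewer than $n$ vertices. By Tutte's theorem \cite{Tutte}, $K$ and $K'$ have the same characteristic polynomial.

\section{Reducing to three main cases}
From now on $G$ is a non-reconstructible graph on a set $V$ with $|V|\ge3$, and $\K$ is the set of all graphs on $V$ with the deck of $G$. For $K\in\K$ put $A=A_K$ and $R=(X-A)^{-1}$, where $X$ is an indeterminate. Block inversion gives
\begin{equation}\label{schur}
R_{xy}-R_{xv}R_{vy}/R_{vv}=\bigl((X-A_{K-v})^{-1}\bigr)_{xy}\qquad(x,y\ne v).
\end{equation}
If $(A-\lambda)y=m\e_v$ and $(A-\lambda')y'=m'\e_u$, then the symmetry of $A$ gives
\begin{equation}\label{sym}
(\lambda-\lambda')\ip y{y'}=m'y(u)-my'(v).
\end{equation}
The first lemma is standard; compare \cite{BH,GM}.

\begin{lem}\label{card}
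For $K\in\K$, the isomorphism type of $K-v$ determines the degree of $v$, the number of its neighbours of each degree, and the functions $R_{vv}$ and $(R\one)(v)$.
\end{lem}
\begin{proof}
The number of edges is constant on $\K$. So the card determines $\deg v$, and the degree sequence is constant on $\K$. The number of neighbours of $v$ of degree $j+1$ is $\#\{x\ne v:\deg_Kx>j\}-\#\{x:\deg_{K-v}x>j\}$.

Tutte's theorem for $K$ and its complement shows that $\det(X-A)$ and $\det(X-A+\one\one^{\mathsf T})=\det(X-A)(1+\ip\one{R\one})$ are constant on $\K$. Now $R_{vv}=\det(X-A_{K-v})/\det(X-A)$. Summing \eqref{schur} determines $(R\one)(v)^2$, and the sign is fixed by $(R\one)(v)=X^{-1}+O(X^{-2})$.
\end{proof}

An \emph{extension} of $K-v$ is a graph $K'\in\K$ with $K'-v=K-v$. A \emph{move} at $v$ is a choice of an extension $K^v\ne K$, and returning from $K^v$ to $K$ is the \emph{reverse} move. Put
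\[z_v=a_K(v)-a_{K^v}(v)=\deg_K-\deg_{K^v}.\]
This vector has $\kappa_v\ge1$ entries $1$ and $\kappa_v$ entries $-1$. A vertex may have several moves, and an unspecified move is arbitrary. The phrases ``all moves'' and ``some move'' range over all $K\in\K$.

\begin{lem}\label{moves}
\begin{enumerate}
\item[(a)] Every $H\in\K$ is isomorphic to an extension of $K-v$. So every vertex has a move with $K^v\not\cong K$.
\item[(b)] Fix a set of card types. Suppose that some move at a vertex with card $C$ changes the set of vertices having these types. Then every vertex with card $C$, in every $K\in\K$, has such a move.
\item[(c)] Suppose that $(A-\lambda')z_u=\kappa_u\e_u$. If $\kappa_u=1$, then $K^u\cong K$. If $(A-\lambda)y=m\e_v$ and $z_u(v)=0$, then $y'=y-\kappa_u^{-1}\ip y{z_u}z_u$ satisfies $(A_{K^u}-\lambda)y'=m\e_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Relabel $H$ along an isomorphism from one of its cards to $K-v$.

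(b) After relabelling, $K-v$ has two extensions in which the set differs. In one of them it differs from the set in $K$.

(c) The reflection $\Sigma=I-\kappa_u^{-1}z_uz_u^{\mathsf T}$ satisfies $\Sigma A\Sigma=A-\e_uz_u^{\mathsf T}-z_u\e_u^{\mathsf T}=A_{K^u}$; this is the switching of \cite{WQH}. It is a permutation matrix if $\kappa_u=1$, and it fixes $\e_v$ if $z_u(v)=0$.
\end{proof}

\begin{prop}[Reduction]\label{reduction}
If $t(G)\le3$, then after passing to the complement if necessary, one of the following holds.
\begin{enumerate}
\item[(A)] $G$ satisfies the hypotheses of Theorem \ref{equit}.
\item[(B)] The degrees are three consecutive integers, and each corresponds to one card type.
\item[(C)] The degrees are $d$ and $d+1$. One card type has degree $d$. Two have degree $d+1$, and they have different numbers of neighbours of degree $d$.
\end{enumerate}
\end{prop}
\begin{proof}
A move changes some degree by one, so two consecutive degrees occur. If there are three degrees, each corresponds to one type, and Lemma \ref{card} shows that the degree partition is equitable. This gives (A) or (B). If there are two degrees, one of them corresponds to a single type, and we may assume that it is the lower one. This gives (A) or (C).
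\end{proof}

\section{Equitable degree partitions}
A \emph{system} in a graph consists of disjoint nonempty vertex sets $L,U$, called its sides, a number $\theta$, and for each $v\in L\cup U$ two sets $P_v\subseteq U\cap N(v)$ and $M_v\subseteq L\setminus N[v]$ of the same size $\kappa_v\ge1$, such that $z_v=\one_{P_v}-\one_{M_v}$ satisfies
\[Az_v=(\theta-[v\in U])z_v+\kappa_v\e_v.\]
In this definition the vectors $z_v$ need not come from moves. Put $W_v=P_v\cup M_v$ and $Y_v=(U\cap N(v))\cup(L\setminus N[v])$, so that $W_v\subseteq Y_v$.

\begin{prop}\label{system}
For every system there is a module $B\subseteq L\cup U$, meeting both sides, such that $W_v=Y_v\cap B$ for all $v\in B$.
\end{prop}
\begin{proof}
\textbf{Step 1.} By \eqref{sym}, for $u,v$ on the same side we have $u\in W_v\iff v\in W_u$, and in that case $\kappa_u=\kappa_v$. For $v\in L$ and $w\in U$, \eqref{sym} gives
\begin{equation}\label{link}
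|W_v\cap W_w|=\kappa_w[w\in W_v]+\kappa_v[v\in W_w].
\end{equation}
Call $v,w$ \emph{linked} if this number is positive. Exactly one of $w\in Y_v$ and $v\in Y_w$ holds.

For $u\ne v$ we have $|Y_u\cap W_v|=\kappa_v+(Az_v)(u)-[u\in M_v]$. Put $\varphi(v)=\kappa_v+\theta[v\in L]$. If $u\in W_v$ lies on the side opposite to $v$, then $v\notin W_u$, and so
\[|W_u\cap W_v|=|Y_v\cap W_u|=\kappa_u,\qquad |Y_u\cap W_v|=\kappa_u+\varphi(v)-\varphi(u).\]
Hence $\varphi(u)\le\varphi(v)$. The vertices minimizing $\varphi$ therefore form a system, and we pass to it. Now $\kappa$ takes constant values $\kappa_L,\kappa_U$ on the two sides, and
\begin{equation}\label{tight}
Y_v\cap W_w\subseteq W_v,\qquad Y_w\cap W_v\subseteq W_w\qquad\text{for linked }v,w.
\end{equation}
In the complement, the vectors $-z_v$ form a system with the sides exchanged, parameter $-\theta$, and the same sets $W_v,Y_v$. So we may assume $\kappa_L\le\kappa_U$.

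\textbf{Step 2:} if $v\in L$, $x\in M_v$ and $w$ is linked to $v$, then $w$ is linked to $x$. Suppose not. Since $v\in W_x$, we have $v\notin W_w$, and so $w\in P_v$. Since $x\in W_v\setminus W_w$, \eqref{tight} gives $x\notin Y_w$, that is, $w\in Y_x$. Let $w'\in P_w$. Then $w\in W_{w'}$, so $w'$ is linked to $v$. It is not linked to $x$, as \eqref{tight} would then give $w\in W_x$. Hence $w'\in P_v$, just as for $w$. Thus $P_w\subseteq P_v\setminus\{w\}$, contrary to $\kappa_L\le\kappa_U$.

\textbf{Step 3.} Let $L'$ be a connected component of the symmetric relation $x\in M_v$ on $L$. Put $U'=\bigcup_{v\in L'}P_v$ and $B=L'\cup U'$. By Step 2, all of $L'$ is linked to all of $U'$. Clearly $W_v\subseteq B$ for $v\in L'$. We show that $W_w\subseteq B$ for $w\in P_v$ as well.

A vertex $x\in M_w\setminus L'$ would be adjacent to all of $M_v$ by \eqref{tight}. As $(Az_v)(x)=0$, it would be adjacent to all of $P_v$, including $w$, which is false. A vertex $w'\in P_w\setminus U'$ would be linked to $v$, hence to all of $L'$, so $L'\subseteq M_{w'}$. Then $W_v\cap W_{w'}\supseteq M_v\cup\{w\}$, contrary to \eqref{link}.

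Conversely, let $u\in B$ and $x\in Y_u\cap B$. If they lie on opposite sides, then $x\in W_u$ because they are linked. If both lie in $U'$, then $x\in W_u$ by \eqref{tight}. Let both lie in $L'$. Then $x$ has exactly $\kappa_L$ neighbours in $U'$, while $|U'|>\kappa_U\ge\kappa_L$. So $x\in M_w$ for some $w\in U'$, and \eqref{tight} again gives $x\in W_u$.

\textbf{Step 4:} $B$ is a module. Suppose that $\sum_{u\in B}f(u)z_u=0$. Applying $A-\theta+1$ gives
\[\sum_{v\in L'}f(v)z_v+\sum_{u\in B}\kappa_uf(u)\e_u=0.\]
At $x\in L'$ this says that $f(x)$ is the average of $f$ over $M_x$, so $f$ is constant on $L'$. The coordinates in $U'$ then determine $f$. Hence the $z_u$ with $u\in B$ have rank at least $|B|-1$, and they span the zero-sum vectors on $B$. The adjacency vector of a vertex outside $B$ is orthogonal to all of them, so it is constant on $B$.
\end{proof}

\begin{cor}\label{nosystem}
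Let $K,H\in\K$ be non-isomorphic. Then $K$ has no system with the following property: $z_v$ comes from a move with $K^v\cong H$ for all $v$ on one side, and for all $v$ on both sides if $L\cup U=V$.
\end{cor}
\begin{proof}
We follow \cite[Theorem 6.4 and Lemma 9.2]{Z}. Take $B$ from Proposition \ref{system}, and first let $B\ne V$. For some $v\in B$, the graph $K^v\cong H$ differs from $K$ only inside $B$. Sorting embeddings by the preimage $S$ of $B$ gives
\[\emb(F,K)=\sum_{S\subseteq V(F)}o(S)\emb(F[S],K[B]),\qquad o(V(F))=1,\]
and the same formula holds for $K^v$ with the same coefficients $o(S)$. By Kelly's lemma and induction, $\emb(F,K[B])=\emb(F,K^v[B])$ whenever $|V(F)|<|V|$. So $K[B]\cong K^v[B]$, and $K\cong K^v$, a contradiction.

Now let $B=V$. Then $v$ has neighbourhood $L\setminus\{v\}$ in $K^v$. Adding to $K$ a vertex $r$ with neighbourhood $L$ gives a regular graph $F$ with $F-v\cong K^v\cong H$ for all $v\in V$. For $v\in L$ and $w\in U$, an isomorphism $F-v\to F-w$ extends by regularity to an automorphism of $F$. It fixes $r$, the only vertex whose card is not $H$. But $r\sim v$ and $r\nsim w$.
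\end{proof}

Suppose that the degree partition of $G$ is equitable. By Lemma \ref{card} it is equitable, with the same parameters, throughout $\K$. Call $j$ a \emph{step} if $j$ and $j+1$ are both degrees. For a step $j$ and an integer $i$, let $\Theta_{ji}$ be the number of neighbours of degree $>i$ of a vertex of degree $j+1$, minus that number for a vertex of degree $j$. For a move at a vertex $v$ of degree $k$ write
\[z^i=\one_{\{\deg_K>i\}}-\one_{\{\deg_{K^v}>i\}}=\one_{P^i}-\one_{M^i},\qquad\kappa^i=|P^i|=|M^i|,\]
with $P^i,M^i$ disjoint. The $z^i$ have disjoint supports and sum to $z_v$. The move \emph{uses} $i$ if $\kappa^i>0$, and then $i$ is a step. Comparing the numbers of neighbours of degree $>i$ in $K$ and $K^v$ gives
\begin{equation}\label{steps}
Az^i=\sum_{j\text{ a step}}(\Theta_{ji}-[k>i])z^j+\kappa^i\e_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{equit}]
Split the degrees into maximal runs of consecutive integers. Each run contains at most one step. If a move at degree $k$ uses $j$ but not $i$, then $\Theta_{ji}=[k>i]$ by \eqref{steps}. So moves at degrees $k<l$ in different runs cannot use the same step: take for $i$ a non-step with $k\le i<l$. By counting, every run has the form $\{k,k+1\}$, and its moves all use a single step $j$. Taking $i=k$ shows that $j=k$. By \eqref{steps}, moves to copies of $H$ at the vertices of degrees $k$ and $k+1$ form a system. This contradicts Corollary \ref{nosystem}.
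\end{proof}

\section{Three consecutive degrees}
\begin{prop}\label{caseB}
Case (B) is impossible.
\end{prop}
\begin{proof}
Renumber the degrees as $0,1,2$, with classes $V_0,V_1,V_2$. Put $\alpha=\Theta_{00}$, $\beta=\Theta_{01}$, $\gamma=\Theta_{10}$ and $\delta=\Theta_{11}$. Since $\ip{Az^1}{z^0}=\ip{Az^0}{z^1}$, a move at a vertex of $V_k$ satisfies
\begin{equation}\label{ratio}
\kappa^0(\beta-[k=2])=\kappa^1(\gamma-[k\ge1]).
\end{equation}
If $\gamma\le0$, this forces $\beta\le0$. Complementation replaces $(\beta,\gamma)$ by $(1-\gamma,1-\beta)$, so we may assume $\gamma\ge1$. Then \eqref{ratio} gives $\beta\ge0$, with $\beta=0$ only if $\gamma=1$. It also shows that $\beta=1$ if no move at $V_2$ uses step $1$. Four cases remain.

\textbf{Case 1:} $\gamma=1$, and some move at $V_2$ uses step $1$. If $\beta=0$, moves at $V_0$ use only step $0$ and moves at $V_2$ only step $1$; let $j$ be a step used by some move at $V_1$. If $\beta\ge1$, moves at $V_1$ use only step $1$; let $j=1$. By Lemma \ref{moves}(b), each vertex of $V_j\cup V_{j+1}$ has a move using $j$. By \eqref{steps} and \eqref{ratio}, the vectors $z^j$ form a system. On one side every move has $z_v=z^j$, so Corollary \ref{nosystem} gives a contradiction.

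\textbf{Case 2:} $\beta=\gamma=1$, and no move at $V_2$ uses step $1$. For $v\in V_1$ and $w\in V_2$ we then have $(A-\delta)z_v=\kappa_v\e_v$ and $(A-\alpha+1)z_w=\kappa_w\e_w$. At each vertex $u$ fix a move with $K^u\not\cong K$, and let $P_u,M_u$ be the sets where $z_u$ equals $1,-1$. Let $z^0,z^1$ belong to the move at some $x\in V_0$, so that
\[Az^0=\alpha z^0+z^1+\kappa^0\e_x,\qquad Az^1=z^0+\delta z^1+\kappa^1\e_x.\]
For $v\in M^1$ and $w\in P^1$ we have $z_v(x)=z_w(x)=0$. Inner products with $z_v$ and $z_w$ give
\[|M_v\cap P^0|=\kappa_v,\qquad|P_v\cap P^1|=(\alpha-\delta)\kappa_v,\qquad(\alpha-\delta)|P_w\cap M^1|=\kappa_w.\]
Hence $\alpha-1=\delta$, $M_v\subseteq P^0$, $P_v\subseteq P^1$ and $P_w\subseteq M^1$. By \eqref{sym}, in every graph of $\K$ the relation $z_u(u')\ne0$ is symmetric on $V_1\cup V_2$, and related vertices have the same $\kappa$.

We claim that if $v\in V_1$ and $w\in V_2$ are unrelated and $M_v\cap P_w\ne\varnothing$, then $M_v=P_w$. Indeed $\kappa_v=\kappa_w$; put $\sigma=|M_v\cap P_w|/\kappa_w$. By Lemma \ref{moves}(c), $(A_{K^w}-\delta)(z_v+\sigma z_w)=\kappa_v\e_v$. In $K^w$, a vertex $s\in M_w$ lies in class $1$ and is related to $w$, so $\kappa_s=\kappa_v$. Now \eqref{sym} in $K^w$ gives $-\sigma=z_s(v)$, whence $\sigma=1$.

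Take $v\in M^1$, $v'\in M_v$ and $w'\in P_{v'}$. As $v'\notin M^1$, it is related to no vertex of $P^1$. So $w'\notin P^1$, and $w'$ is related to no vertex of $M^1$. The claim gives $P_w=M_{v'}$ for all $w\in P_v$. In particular $M_{v'}\subseteq M^1$, and the claim gives $M_u=P_{w'}$ for all $u\in M_{v'}$. Thus every $u\in M_{v'}$ has $M_u=M_v$ and $P_u\supseteq P_v$. Then $z_u=z_v$, which forces $u=v$. So $\kappa_{v'}=1$, contrary to Lemma \ref{moves}(c).

\textbf{Case 3:} $\beta=1$ and $\gamma\ge2$. A move at $w\in V_2$ uses only step $0$, and $(A-\alpha+1)z_w=\kappa_w\e_w$. A move at $v\in V_0$ has $\kappa^0=\gamma\kappa^1$. With $m=\gamma-\delta+\alpha-1$ it satisfies $(A-\alpha+1)(z^0-z^1)=mz^1+(\gamma-1)\kappa^1\e_v$. Therefore
\[\kappa_w(z^0-z^1)(w)=m\ip{z^1}{z_w}+(\gamma-1)\kappa^1z_w(v),\qquad\text{where }\ip{z^1}{z_w}\le0.\]
A pair with $z^1(w)=1$ is adjacent, so $z_w(v)=0$ and $m>0$. A pair with $z_w(v)=-1$ is non-adjacent, so $z^1(w)=0$ and $m<0$. Pairs of both kinds exist, a contradiction.

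\textbf{Case 4:} $\beta,\gamma\ge2$. All moves use both steps. The matrix $(\Theta_{ji}-[k>i])_{j,i\in\{0,1\}}$ has positive off-diagonal entries. So its smaller eigenvalue $\lambda_k$ is less than both row sums $s_0,s_1$, and has an eigenvector $(-f_0,f_1)$ with $f_0,f_1>0$. For a move at $v\in V_k$, the vector $y_v=f_1z^1-f_0z^0$ satisfies $(A-\lambda_k)y_v=m_v\e_v$, where $m_v=f_1\kappa^1-f_0\kappa^0$. From $\ip{Ay_v}{z_v}=\ip{y_v}{Az_v}$ we get $f_1\kappa^1(s_1-\lambda_k)=f_0\kappa^0(s_0-\lambda_k)$. Hence every $m_v$ has the sign of $s_0-s_1=\alpha+\beta-\gamma-\delta$.

Each $y_v$ is nonnegative on $V_0\cup V_2$ and nonpositive on $V_1$, so $\ip{y_v}{y_w}\ge0$. For $v\in V_0$ and $w\in V_2$, \eqref{sym} reads $(\lambda_0-\lambda_2)\ip{y_v}{y_w}=m_wy_v(w)-m_vy_w(v)$. If $s_0\ne s_1$, the two kinds of pairs from Case 3 give opposite signs for $\lambda_0-\lambda_2$.

So $\alpha+\beta=\gamma+\delta=:\lambda$, and $(A-\lambda+k)z_v=\kappa_v\e_v$ for $v\in V_k$. Among all moves at class $0$ choose one, at $v$, for which $\kappa_v$ is divisible by the highest power of $2$. Take $w\in P^1$. By \eqref{sym}, $\ip{z_v}{z_w}=\kappa_w/2$, so $(A_{K^w}-\lambda)(z_v-z_w/2)=\kappa_v\e_v$. Take $x\in V_1$ with $z_w(x)=1$. In $K^w$ it lies in class $0$, and \eqref{sym} there gives $\kappa_x(2z_v(x)-1)=2\kappa_vz_x(v)$. Thus $\kappa_x$ is divisible by a higher power of $2$, a contradiction.
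\end{proof}

\section{Main identities}
For the rest of the paper we assume (C). Number the card types $0,1,2$, with type $0$ of degree $d$. Let $\tau(x)$ and $\tau^v(x)$ be the types of $x$ in $K$ and $K^v$, and let $V_a=\tau^{-1}(a)$. The letters $i,h,k$ denote the three types in some order.

By Lemma \ref{card}, the entries of each $A^s\one$ depend only on the type. The vectors $\one,A\one,A^2\one$ span all functions of the type. So the partition by types is equitable, with a matrix $(b_{ab})$ that is independent of $K$. Put
\[c=b_{20}-b_{10}\ne0,\qquad\beta_1=b_{12}-b_{02},\qquad\beta_2=b_{21}-b_{01}.\]
Exchanging the names of types $1$ and $2$ exchanges $\beta_1,\beta_2$ and negates $c$. From $|V_a|b_{ab}=|V_b|b_{ba}$ we get
\begin{equation}\label{sizes}
c/|V_0|=\beta_2/|V_1|-\beta_1/|V_2|.
\end{equation}

Let $q$ be the characteristic polynomial of $(b_{ab})$. Then $(R\one)(x)=p_{\tau(x)}/q$ for monic quadratics $p_0,p_1,p_2$. Write $p_x=p_{\tau(x)}$ and $p_{ab}=p_a-p_b$. Expansion in $X^{-1}$ shows that $p_{10},p_{20}$ are monic linear and $p_{12}=c$. In particular $p_0,p_1,p_2$ are linearly independent. Let $\Nm_k(f)$ be the product of the values of $f$ at the two roots of $p_k$, so that $\Nm_k(X-\mu)=p_k(\mu)$. Evaluating $Xp_{a0}=\sum_b(b_{ab}-b_{0b})p_b$ at the root of $p_{a0}$ gives
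\begin{equation}\label{norms}
\Nm_k(p_{10})=c(\beta_1-[k=2]),\quad\Nm_k(p_{20})=-c(\beta_2-[k=1]),\quad\Nm_k(p_{12})=c^2.
\end{equation}
So $p_1,p_2$ are coprime, and $p_0,p_a$ are coprime exactly when $\beta_a\ne0$.

For a move at $v$ and $a\ne b$, let $W_{ab}(v)=\{x:\tau(x)=a,\ \tau^v(x)=b\}$, and let $W(v)$ be the union of these sets. Note that $v\notin W(v)$, that $W_{a0}(v)$ consists of neighbours of $v$, and that $W_{0a}(v)$ consists of non-neighbours. Put
\[T_v^a=\one_{\{\tau^v=a\}},\qquad\Delta_v^a=\one_{V_a}-T_v^a,\qquad p=\sum_ap_a\one_{V_a},\qquad\pi_v=\sum_ap_a\Delta_v^a,\qquad p^v=p-\pi_v.\]
Then $z_v=-\Delta_v^0$. A vertex $x\notin W(v)\cup\{v\}$ keeps its neighbourhood and its number of neighbours of type $0$, so $\ip{a_K(x)}{z_v}=0$.

\begin{lem}\label{basic}
For a move at $v\in V_k$ we have $|W_{ab}(v)|=|W_{ba}(v)|=:n_{ab}$. With $g_v=n_{01}p_{10}+n_{02}p_{20}$ and $S_v(X,Y)=\sum_{a<b}n_{ab}p_{ab}(X)p_{ab}(Y)$,
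\begin{gather}
(X-A)\pi_v=p_kz_v-g_v\e_v,\label{move}\\
(X-Y)S_v=p_k(X)g_v(Y)-p_k(Y)g_v(X),\label{S}\\
(\beta_1-[k=2])n_{01}-(\beta_2-[k=1])n_{02}+cn_{12}=0.\label{N}
\end{gather}
The roots of $p_k$ are real.
\end{lem}
\begin{proof}
From $(X-A)p=q\one=(X-A_{K^v})p^v$ we get $(X-A)\pi_v=p_kz_v+\ip{z_v}{p^v}\e_v$. The inner product of the left side with $p$ is $q\ip\one{\pi_v}=0$. Hence
\[0=\ip{z_v}{p+p^v}=\sum_{a=1,2}(|W_{a0}|-|W_{0a}|)(p_a+p_0).\]
So $|W_{a0}|=|W_{0a}|$, and $|W_{12}|=|W_{21}|$ follows because $|V_1|$ is preserved. This gives \eqref{move}. Since $\ip{\pi_v(X)}{\pi_v(Y)}=2S_v$ and $\ip{z_v}{\pi_v}=2g_v$, the symmetry of $A$ gives \eqref{S}. If $\lambda,\lambda'$ are the roots of $p_k$, then $S_v(X,\lambda')=g_v(\lambda')(X-\lambda)$, so $S_v(\lambda,\lambda')=0$. By \eqref{norms} this is \eqref{N}. For non-real roots $S_v(\lambda,\bar\lambda)$ would be positive.
\end{proof}

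We have $n_{01}+n_{02}=\kappa_v>0$. By \eqref{S}, $g_v$ determines all three numbers $n_{ab}$. Call the move \emph{full} if at least two of them are positive.

Consider moves at $u\in V_i$ and $v\in V_k$ with $u\in W_{ih}(v)$. We call the pair \emph{mutual} if $v\in W_{kh}(u)$, and \emph{one-sided of pattern $(i,h,k)$} if $v\notin W(u)$. When $p_i,p_k$ are coprime, put $P=-\Nm_k(p_{hk})/\Nm_k(p_{ik})$ and $Q=-\Nm_k(p_{ih})/\Nm_k(p_{ik})$. By \eqref{norms} these numbers are:
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(i,h,k)&(1,2,0)&(2,1,0)&(0,2,1)&(2,0,1)&(0,1,2)&(1,0,2)\\\hline
P&\frac{\beta_2}{\beta_1}&\frac{\beta_1}{\beta_2}&-\frac c{\beta_1}&-\frac{\beta_1}c&\frac c{\beta_2}&\frac{\beta_2}c\\
Q&-\frac c{\beta_1}&\frac c{\beta_2}&\frac{\beta_2-1}{\beta_1}&\frac{\beta_2-1}c&\frac{\beta_1-1}{\beta_2}&\frac{1-\beta_1}c
\end{array}\]

\begin{lem}\label{pair}
Let $p_i,p_k$ be coprime. Take moves at $u\in V_i$ and $v\in V_k$, and let $n_{ab}$ refer to the move at $u$.
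\begin{enumerate}
\item[(a)] If $u\notin W(v)$ and $v\notin W(u)$, then $W(u)\cap W(v)=\varnothing$.
\item[(b)] If $v\in W_{ki}(u)$ and $u\in W(v)$, then $\{i,k\}=\{1,2\}$ and $\beta_1,\beta_2>0$.
\item[(c)] If $u\in W_{ik}(v)$ and $v\notin W(u)$, then $\ip{T_v^a}{\Delta_u^b}=0$ for all $a,b$.
\item[(d)] If the pair is one-sided of pattern $(i,h,k)$, then $|P|\le1$ and $Q-P\le1$, the latter strictly if $n_{hk}>0$. Moreover $\ip{\Delta_v^k}{\Delta_u^k}=-Qn_{hk}\ge0$, and
\[\ip{T_v^i}{\Delta_u^h}=P(n_{ih}+n_{hk}),\qquad\ip{T_v^i}{\Delta_u^k}=-Pn_{hk},\qquad\ip{T_v^i}{\Delta_u^i}=-Pn_{ih}.\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $j=\tau^v(u)$, $l=\tau^u(v)$ and $Z=\ip{\pi_v(X)}{\pi_u(Y)}$. Work modulo $p_k(X)$ and $p_i(Y)$, where $X-Y$, $p_i(X)$ and $p_k(Y)$ are invertible. By \eqref{move}, $(X-Y)Z\equiv p_{ij}(X)g_u(Y)-g_v(X)p_{kl}(Y)$. With $\omega=p_j(X)/p_i(X)$, \eqref{S} turns this into
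\[Z\equiv(1-\omega)S_u+\bigl(1-p_l(Y)/p_k(Y)\bigr)S_v.\]
Reduce $\omega S_u$ to degree at most one in each variable, and write the result as $\sum\Gamma_{ab}p_a(X)p_b(Y)$. Since $S_u=\ip{p(X)}{\pi_u(Y)}$, expanding $\ip{p^v(X)}{\pi_u(Y)}$ and $\ip{p^v(X)}{p^u(Y)}$ gives
\[\Gamma_{ab}=\ip{T_v^a}{\Delta_u^b}\quad\text{if }l=k,\qquad\Gamma_{ab}=-\ip{T_v^a}{T_u^b}\quad\text{if }l=i\text{ and }a\ne b.\]

In (a) we have $Z=0$, so $\ip{\Delta_v^a}{\Delta_u^a}=0$ for each $a$. Both vectors are nonnegative on $V_a$ and nonpositive elsewhere, so their supports are disjoint. If $j=k$, then $\Gamma=0$, which proves (c).

Let $j=h$. The characteristic equation of $\omega$ in $\mathbb R[X]/(p_k)$ is $\omega^2=P+(1+Q-P)\omega$. Hence $\omega p_{ik}\equiv p_{hk}$ and $\omega p_{hi}\equiv Pp_i+(Q-P)p_h-Qp_k$. It follows that
\begin{gather*}
\Gamma_{ih}=P(n_{ih}+n_{hk}),\qquad\Gamma_{ik}=-Pn_{hk},\qquad\Gamma_{ii}=-Pn_{ih},\\
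\Gamma_{hh}=(Q-P)(n_{ih}+n_{hk})+n_{hk},\qquad\Gamma_{kk}=n_{ik}+(1+Q)n_{hk},\\
\Gamma_{ki}=Qn_{ih}-n_{ik},\qquad\Gamma_{hi}=Pn_{ih}-\Gamma_{ki}.
\end{gather*}
In (d) we have $|\Gamma_{ah}|\le n_{ih}+n_{hk}$, and this bound is positive by \eqref{N} and coprimality. Also $\ip{\Delta_v^k}{\Delta_u^k}=n_{ik}+n_{hk}-\Gamma_{kk}$. This proves (d).

In (b), $i=0$ would make $u,v$ both adjacent and non-adjacent. The vertex $v$ shows that $\Gamma_{ki}<0$, so $j=h$. The vertex $u$ shows that $\Gamma_{hi}<0$. Hence $P<0$ and $n_{ik}>Qn_{ih}$, and $\Gamma_{ik}\le0$ gives $n_{hk}=0$. If $k=0$, then \eqref{N} gives $n_{ik}=Qn_{ih}$, a contradiction. So by symmetry $(i,k)=(2,1)$. Then \eqref{N} gives $cn_{12}=\beta_2n_{02}$, so $n_{ik}-Qn_{ih}=n_{02}/c$. Thus $c>0$. Now $n_{12}>0$ gives $\beta_2>0$, and $P<0$ gives $\beta_1>0$.
\end{proof}

\section{The resolvent}
By Lemma \ref{card}, $R_{xx}=\rho_{\tau(x)}$ for fixed rational functions $\rho_0,\rho_1,\rho_2$. Let $v\in V_k$ and $u\in W_{ab}(v)$, and let $R'$ be the resolvent of $K^v$. The left side of \eqref{schur} is the same for $R$ and $R'$. Its row sum and diagonal entry at $u$ give
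\begin{equation}\label{plusminus}
R_{uv}-R'_{uv}=\rho_kp_{ab}/p_k,\qquad R_{uv}+R'_{uv}=p_k(\rho_a-\rho_b)/p_{ab}.
\end{equation}
So $R_{uv}$ is half the sum of the right sides. We denote this function, which depends only on the three indices, by $F_{abk}$. For real $\lambda$, let $\Pi=\Pi_\lambda$ be the orthogonal projection onto $\ker(A-\lambda)$. It is the residue of $R$ at $\lambda$, and all poles of $R$ are simple.

\begin{lem}\label{root}
Take a move at $v\in V_k$ and a root $\lambda$ of $p_k$ with $\pi_v(\lambda)\ne0$. Then $\lambda$ is simple, $g_v(\lambda)\ne0$ and $\rho_k(\lambda)=0$. For $x\in V_k$ we have $\Pi\e_x=0$, and the $x$-entry of $\pi_v(\lambda)$ is $-g_v(\lambda)R_{xv}(\lambda)$. Consequently:
\begin{enumerate}
\item[(a)] for full moves at $v,x\in V_k$ we have $x\in W(v)\iff v\in W(x)$;
\item[(b)] if $p_j,p_k$ are coprime, all moves at type $k$ with $n_{kj}>0$ have the same numbers $n_{ab}$.
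\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{S}, $\|\pi_v(\lambda)\|^2=2p_k'(\lambda)g_v(\lambda)$, so both factors are nonzero. The vector $y=\pi_v(\lambda)/g_v(\lambda)$ satisfies $(A-\lambda)y=\e_v$. Hence $\Pi\e_v=0$ and
\begin{equation}\label{y}
y=\Pi y-(R\e_v)(\lambda).
\end{equation}
For each $x\in V_k$, $\|\Pi\e_x\|^2$ is the residue of $\rho_k$, so $\Pi\e_x=0$ and $y(x)=-R_{xv}(\lambda)$. Taking $x=v$ gives $\rho_k(\lambda)=0$.

For a full move $\pi_v$ is nonzero at both roots, and its entries have degree at most one. So $x\in W(v)$ exactly when $R_{xv}$ is nonzero at one of the roots, which gives (a). In (b), a vertex of $W_{kj}(v)$ gives $g_v(\lambda)F_{kjk}(\lambda)=p_j(\lambda)\ne0$ at both roots, and this determines $g_v$.
\end{proof}

We shall show that there are rational functions $\eta,\xi$ with
\begin{equation}\label{quad}\tag{$*$}
\rho_a=2\eta p_a+\xi p_a^2\qquad(a=0,1,2).
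\end{equation}
Necessarily $\eta\ne0$, since $\rho_1/\rho_0=1+O(X^{-2})$ while $p_1^2/p_0^2=1+2X^{-1}+O(X^{-2})$. Under \eqref{quad}, say that two vertices $x,u$ have \emph{label} $j$ if
\[R_{xu}=\eta(p_x+p_u-p_j)+\xi p_xp_u.\]
A pair has at most one label.

\begin{lem}\label{label}
If there is a mutual pair, then \eqref{quad} holds. Under \eqref{quad}, a move at $v\in V_k$ has the following properties.
\begin{enumerate}
\item[(a)] If $u\in W(v)$, then $u,v$ have label $\tau^v(u)$. If also $v\in W(u)$, then $\tau^u(v)=\tau^v(u)$.
\item[(b)] Two vertices of $W(v)$ have label $j$ in $K$ if and only if they do in $K^v$.
\item[(c)] If $n_{kj}>0$, $p_k(\lambda)=0$ and $p_j(\lambda)\ne0$, then $\eta(\lambda)=-1/g_v(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
A mutual pair gives $F_{ihk}=F_{khi}$. Choose $\eta,\xi$ so that \eqref{quad} holds for $i$ and $k$, and put $e=\rho_h-2\eta p_h-\xi p_h^2$. The equality becomes $ep_k/p_{ih}=ep_i/p_{kh}$, that is, $ep_{ki}(p_k+p_i-p_h)=0$. So $e=0$.

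Substituting \eqref{quad} in \eqref{plusminus} gives (a). For $x,u\in W(v)$, \eqref{schur} and \eqref{plusminus} give $R_{xu}-R'_{xu}=\eta(\pi_v(x)+\pi_v(u))+\xi(p_xp_u-p^v(x)p^v(u))$, which is (b). For $x\in W_{kj}(v)$ we have $R_{xv}=\rho_k-\eta p_j$, and Lemma \ref{root} gives (c).
\end{proof}

A root of $p_i$ may be an eigenvalue of $A$. The next lemma handles this possibility.

\begin{lem}\label{proj}
Assume \eqref{quad}. Take a move at $u\in V_i$ and a root $\lambda$ of $p_i$ such that $n_{ij}>0$ and $p_j(\lambda)\ne0$ for some $j$. Put $\psi_u=\Pi z_u/g_u(\lambda)$, and put $\phi_x=\Pi\e_x/p_x(\lambda)$ for the vertices $x$ with $p_x(\lambda)\ne0$. For such vertices:
\begin{enumerate}
\item[(a)] if $x,x'$ have a label, then $\phi_x=\phi_{x'}$;
\item[(b)] if $x,u$ have label $l$, then $\phi_x=\psi_u$ if and only if $p_l(\lambda)=p_{\tau^u(x)}(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
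By Lemma \ref{label}(c), $\eta$ is regular at $\lambda$. By \eqref{quad}, $\xi$ has at most a simple pole there, with residue $\ell$ say. Taking residues gives $\|\phi_x\|^2=\ell$, and $\ip{\phi_x}{\phi_{x'}}=\ell$ for a labelled pair. This proves (a).

Evaluate all polynomials at $\lambda$, and let $y=\pi_u(\lambda)/g_u$. Applying $\Pi$ to \eqref{move} gives $\Pi y=p_i'\psi_u$. We have $\|y\|^2=2p_i'/g_u$ and $\|(R\e_u)(\lambda)\|^2=-\rho_i'(\lambda)=2p_i'/g_u-\ell(p_i')^2$. The two terms in \eqref{y} are orthogonal, so $\|\psi_u\|^2=\ell$. Since $R_{xu}(\lambda)=(p_l-p_x)/g_u+\ell p_i'p_x$, the $x$-entry of \eqref{y} reads
\[(p_l-p_{\tau^u(x)})/g_u=p_i'p_x(\ip{\phi_x}{\psi_u}-\ell)=-\tfrac12p_i'p_x\|\phi_x-\psi_u\|^2.\qedhere\]
\end{proof}

\begin{cor}\label{onesided}
Assume \eqref{quad}. Let $u,v$ be one-sided of pattern $(i,h,k)$, with $p_i,p_k$ coprime and the move at $u$ full. Suppose that $p_0,p_1,p_2$ take distinct values at some root of $p_i$; this is automatic if $p_i,p_h$ are also coprime. Then $W(u)\cap W(v)\subseteq V_i$ and $P\le0$, and the move at $u$ has $Pn_{hk}=0$.
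\end{cor}
\begin{proof}
The roots of $p_i$ are distinct and $p_{hk}$ has at most one root, which explains the automatic case. The pair $v,u$ has label $h$ while $\tau^u(v)=k$, so $\phi_v\ne\psi_u$. A vertex $x\notin V_i$ in $W(u)\cap W(v)$ would give $\phi_v=\phi_x=\psi_u$. So $T_v^i$ vanishes on $W(u)\setminus V_i$. Hence $\ip{T_v^i}{\Delta_u^h}\le0$ and $\ip{T_v^i}{\Delta_u^k}\le0$, and Lemma \ref{pair}(d) finishes the proof.
\end{proof}

For a move at $v\in V_k$ and any vertex $u$, define $\Lambda(f)=\sum_xf(x)(p_kR_{xu}-p_xR_{vu})$. Then $\Lambda(\e_v)=0$, and $\Lambda((X-A)f)=p_kf(u)$ when $f$ has sum zero. So \eqref{move} gives
\begin{equation}\label{Lambda}
\Lambda(z_v)=\pi_v(u).
\end{equation}

\begin{prop}\label{poly}
Suppose that $k=0$ and $\beta_1\beta_2\ne0$, or that $k=2$ and $\beta_1=0$. Let $u,v$ be a mutual pair with $v\in V_k$. Suppose that they are also mutual in $K^v$, for the reverse move at $v$ and some move at $u$. Then $1/\eta$ is a polynomial.
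\end{prop}
\begin{proof}
By \eqref{sizes}, \eqref{norms} and \eqref{N}, $p_k$ is coprime to the other two quadratics and all moves at type $k$ are full. If $x\in W(v)\cap V_k$, then $v\in W(x)\cap W(u)$ by Lemma \ref{root}(a). So $x,u$ have a label, by Lemmas \ref{pair}(a) and \ref{label}(a). The same argument in $K^v$, with Lemma \ref{label}(b), covers the vertices that enter type $k$. Thus $u$ has a label with $v$ and with every vertex in the support of $\Delta_v^k$. The terms with $\xi$ cancel in $\Lambda(\Delta_v^k)$, which is therefore $\eta$ times a polynomial.

It remains to see that $\Lambda(\Delta_v^k)$ is a nonzero constant. For $k=0$ it is $\pm c$ by \eqref{Lambda}. For $k=2$, write $p_{10}=X-\mu$, so that $p_0(\mu)=p_1(\mu)=0$. By \eqref{move} at $\mu$, $(\mu-A)\Delta_v^2-z_v$ is a multiple of $\e_v$. As $\Delta_v^2(u)=0$, we get $(X-\mu)\Lambda(\Delta_v^2)=-\Lambda(z_v)=\pm(X-\mu)$.
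\end{proof}

\section{Structure of a counterexample}
\begin{thm}\label{structure}
After exchanging the names of types $1$ and $2$ if necessary:
\begin{enumerate}
\item[(i)] \eqref{quad} holds and $1/\eta$ is a polynomial;
\item[(ii)] $\beta_2\ne0$, and every move at type $0$ has $n_{12}>0$, and also $n_{02}>0$ if $\beta_1=0$;
\item[(iii)] the patterns $(2,1,0)$ and $(0,1,2)$ do not occur.
\end{enumerate}
\end{thm}

\begin{proof}[Proof when $\beta_1\beta_2\ne0$]
The three quadratics are pairwise coprime, and all moves at type $0$ are full.

\textbf{Step 1:} (ii) holds. Suppose that a move at type $0$ has $n_{12}=0$. Then $n_{01},n_{02}>0$ and $\beta_1\beta_2>0$. By Lemma \ref{root}(b), all moves at type $0$ have these same numbers. By symmetry assume $c\beta_1>0$.

First, every move at $v\in V_2$ has $n_{01}=0$. Otherwise take $u\in W_{01}(v)$. The pair is not mutual, so by Lemma \ref{pair}(b) it is one-sided of pattern $(0,1,2)$. As $P>0$, Lemma \ref{pair}(d) gives $\ip{T_v^0}{z_u}>0$. But $T_v^0=\one_{V_0}+z_v$, so $\ip{T_v^0}{z_u}=-\kappa_u-\ip{a_{K^v}(v)}{z_u}\le0$. Hence all moves at type $2$ have $n_{01}=0$ and $n_{02},n_{12}>0$, and they have the same numbers.

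Next take $v\in V_2$ and $u\in W_{02}(v)$. By Lemma \ref{pair}(b,c), $\ip{T_v^1}{\Delta_u^1}=0$. Since $T_v^1$ vanishes on $V_0$, this gives $W_{10}(u)\subseteq W_{12}(v)$. In the same way $W_{12}(v')\subseteq W_{10}(u)$ for $v'\in W_{20}(u)$. Comparing sizes, $W_{12}(v)=W_{10}(u)\subseteq N(u)$. So $0\le\ip{a_K(u)}{\Delta_v^1}=b_{01}-b_{21}=-\beta_2$.

Thus $c,\beta_1,\beta_2<0$. By \eqref{N}, moves at type $1$ have $n_{02}>0$. There are no mutual pairs, so by Lemma \ref{pair}(b) both patterns $(0,2,1)$ and $(2,0,1)$ occur. Both have $P<0<Q$, so $Q-P\le1$ gives $|P|<1$ for both. But their values of $P$ are reciprocal.

\textbf{Step 2:} \eqref{quad} and (iii) hold. Suppose that both $(1,2,0)$ and $(2,1,0)$ occur. Then $|P|\le1$ gives $|\beta_1|=|\beta_2|$. If $\beta_1=-\beta_2$, then \eqref{N} at type $0$ gives $c\beta_1<0$, and $(1,2,0)$ has $Q-P>1$. So $\beta_1=\beta_2$, and by symmetry we may assume $c\beta_1>0$. By \eqref{N}, moves at type $1$ have $n_{02}>0$. The pattern $(0,2,1)$ has $Q-P=1+(c-1)/\beta_1\ge1$, so by (ii) it does not occur. Lemma \ref{pair}(b) now yields a mutual pair, so \eqref{quad} holds. The pattern $(2,1,0)$ has $Q>0$, so its move at type $2$ has $n_{01}=0$ and is full. Corollary \ref{onesided} gives $P\le0$, although $P=1$.

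We may therefore name the types so that $(2,1,0)$ does not occur. Then $v\in V_0$ and $u\in W_{21}(v)$ always form a mutual pair, and \eqref{quad} holds. By (ii) and Corollary \ref{onesided}, neither $(0,1,2)$ nor $(0,2,1)$ occurs.

\textbf{Step 3:} $1/\eta$ is a polynomial. Suppose that all moves at type $1$ have $n_{02}=0$. By \eqref{N} they are full and $c\beta_1<0$. The pattern $(1,2,0)$ occurs by (ii). So does $(1,0,2)$, because the mutual pair from Step 2 has a move at type $2$ with $n_{01}>0$. The two values of $P$ have product $\beta_2^2/(c\beta_1)<0$, contrary to Corollary \ref{onesided}.

So there are $u\in V_1$ and $v\in W_{02}(u)$. They are mutual in $K$ because $(0,2,1)$ does not occur, and in $K^v$ because $(2,1,0)$ does not occur. Apply Proposition \ref{poly}.
\end{proof}

\begin{proof}[Proof when $\beta_1\beta_2=0$]
Name the types so that $\beta_1=0$. Then $c\beta_2>0$ by \eqref{sizes}. By \eqref{norms},
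\[p_k=(X-\mu)(X-\lambda_k),\qquad\lambda_k-\mu=c+\beta_2-k\qquad(k=0,1).\]
Call a move at $v\in V_k$, $k\in\{0,1\}$, \emph{pure} if $n_{02}=0$; then $n_{12}=0$ by \eqref{N}. An impure move at type $0$ has $n_{12}>0$. Equation \eqref{move} gives
\[(A-\lambda_k)z_v=\kappa_v\e_v\ \text{ for a pure move},\qquad(A-\mu)\Delta_v^2=n_{02}\e_v\ \text{ for an impure move}.\]
By Corollary \ref{nosystem}, some move is impure. By Lemma \ref{moves}(b), if a type has an impure move, then every vertex of that type has one. For an impure move at $v$ and a pure move at $u\in V_i$, \eqref{sym} gives
\begin{equation}\label{mixed}
(\lambda_i-\mu)\ip{\Delta_v^2}{z_u}=|W_{02}(v)|\,z_u(v)-\kappa_u\Delta_v^2(u).
\end{equation}

\textbf{Step 1.} Let $\{i,k\}=\{0,1\}$. Take an impure move at $v\in V_k$ and a pure move at $u\in W_{i2}(v)$, with $v\notin W(u)$. We claim that $i=1$ and $c=\beta_2=1$.

Put $s=\lambda_i-\mu$. By \eqref{mixed}, $s\ip{\Delta_v^2}{z_u}=\kappa_u$. By Lemma \ref{moves}(c), $y=\Delta_v^2-z_u/s$ satisfies $(A_{K^u}-\mu)y=|W_{02}(v)|\e_v$. Take $x\in W_{ik}(u)$ and an impure move at $x$ in $K^u$. Then \eqref{sym} gives $|W_{02}(x)|\,y(x)=|W_{02}(v)|\,\Delta_x^2(v)$. If $\Delta_x^2(v)\ne0$, the move at $x$ has $n_{k2}>0$. By \eqref{N} so does the move at $v$, and the two sizes agree by Lemma \ref{root}(b). In either case $y(x)$ is an integer. So $|c+\beta_2-i|=1$, and the claim follows from $c\beta_2>0$.

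\textbf{Step 2:} some move at type $1$ is impure. Suppose not. Then there is an impure move at some $v\in V_0$.

We first prove \eqref{quad}. If all moves at type $2$ have $n_{01}>0$, then $(2,1,0)$ does not occur, as it has $Q>0$. By Lemma \ref{pair}(b) there is then a mutual pair. Otherwise take a move at $u\in V_2$ with $n_{01}=0$, and $w\in W_{12}(u)$. Lemma \ref{pair}(b,c) gives $W_{01}(w)\subseteq W_{02}(u)$ and $W_{10}(w)\subseteq W_{12}(u)$. So \eqref{Lambda}, for the move at $w$ and the vertex $u$, gives $p_1F_{022}=p_0F_{122}$. If $\eta,\xi$ are chosen so that \eqref{quad} holds for types $1$ and $2$, this equality says that it holds for type $0$.

Let $u\in W_{12}(v)$. By Lemma \ref{label}(a), $v\notin W(u)$. So $c=\beta_2=1$ by Step 1. By \eqref{N} and Lemma \ref{root}(b), all impure moves at type $0$ have $n_{02}=n_{12}=m$ for one number $m$. Now \eqref{mixed} gives $\ip{\Delta_v^2}{z_u}=\kappa_u$, so $W_{01}(u)\subseteq W_{02}(v)$. Take an impure move at any $x\in W_{01}(u)$. Then $u\notin W(x)$ by Lemma \ref{label}(a), so $\ip{\Delta_x^2}{z_u}=-m$ and $W_{12}(x)\subseteq W_{10}(u)$. Thus $\kappa_u=m$, and both inclusions are equalities. Hence $z_u$ is the same for all $u\in W_{12}(v)$. As $(A-\lambda_1)z_u=m\e_u$, there is only one such $u$, and $m=1$. By Lemma \ref{moves}(c) every move at $u$ has $K^u\cong K$, contrary to Lemma \ref{moves}(a).

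\textbf{Step 3:} \eqref{quad} and (ii) hold. Take an impure move at $v\in V_1$, and $u\in W_{02}(v)$. A pure move at $u$ would have $v\notin W(u)$, because $u\nsim v$. So by Step 1 the move at $u$ is impure, and \eqref{sym} gives $\Delta_u^2(v)\ne0$. The pair is mutual, and \eqref{quad} holds.

At $\lambda_0$ the quadratics take the distinct values $0$, $c+\beta_2$, $\beta_2$. By Lemmas \ref{label}(c) and \ref{root}, two moves at the same $u\in V_0$ have the same vector $\pi_u(\lambda_0)$ on $V_0$, and hence the same set $W_{02}(u)$. So all moves at type $0$ are impure.

\textbf{Step 4:} all moves at type $2$ have $n_{01}>0$. By Lemma \ref{label}(c) they all have the same numbers, so suppose that all have $n_{01}=0$. Take $w\in V_2$ and $v\in W_{02}(w)$. By Lemma \ref{pair}(b,c), $w\notin W(v)$ and $\ip{T_w^1}{\Delta_v^1}=0$.

Each $u\in W_{21}(v)$ forms with $v$ a one-sided pair of pattern $(2,1,0)$. Here $P=0$, so $\ip{T_v^2}{\Delta_u^2}=0$. By Corollary \ref{onesided}, $T_v^2$ vanishes where $\Delta_u^2=-1$. Therefore $W(u)\cap V_2\subseteq W(v)\setminus\{u\}$. The moves at $u$ and $v$ both satisfy $cn_{12}=\beta_2n_{02}$, so $|W_{12}(u)|<|W_{12}(v)|$. The inclusion also gives $w\notin W(u)$, so $u\notin W(w)$ by Lemma \ref{root}(a). Thus $T_w^1$ vanishes where $\Delta_v^1=-1$, and hence also where $\Delta_v^1=1$. This gives $W_{12}(v)\subseteq W_{12}(w)$, although $|W_{12}(w)|=|W_{12}(u)|$.

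\textbf{Step 5:} (iii) and (i) hold. The pattern $(2,1,0)$ has $Q>0$ and is excluded by Step 4. The pattern $(0,1,2)$ has $P>0$ and is excluded by Corollary \ref{onesided} at $\lambda_0$.

So $v\in V_2$ and $u\in W_{01}(v)$ form a mutual pair. In $K^v$ take an impure move at $u$, and suppose that the pair is one-sided there, of pattern $(1,0,2)$. Then $Q=1/c\le0$, so $c,\beta_2<0$, and the move at $u$ is full. At $\lambda_1$ the quadratics take the distinct values $1-c-\beta_2$, $0$, $-c$. Since $P>0$, this contradicts Corollary \ref{onesided}. So the pair is mutual in $K^v$, and Proposition \ref{poly} applies.
\end{proof}

\section{Contradiction with the counterexample}
Name the types as in Theorem \ref{structure}. For a move at $v\in V_0$, let $D_v$ be the closed neighbourhood of $v$ in $K^v$.

\begin{lem}\label{same}
If $v,x\in V_0$ and $x\in W(v)$, then $D_x=D_v$ for every move at $x$.
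\end{lem}
\begin{proof}
Put $E=1/\eta$, $f=\e_v-\e_x$ and $j=\tau^v(x)$. Then
\[\sum_\lambda\frac{\|\Pi_\lambda f\|^2}{X-\lambda}=\ip f{Rf}=\frac{2p_j}E.\]
So the polynomial $E$ is monic and cubic, and $E(A)f=0$. By Theorem \ref{structure}(ii), Lemma \ref{label}(c) applies to both moves at both roots of $p_0$. Hence $g_v=g_x=:g$, and $E+g=(X+s)p_0$ for some real $s$. Substituting $A$ for $X$ in \eqref{move} gives $p_0(A)(z_v-z_x)=g(A)f$. So $y=(A+s)f-z_v+z_x$ lies in $\ker p_0(A)$.

Take $u\in W_{21}(v)$. Theorem \ref{structure}(iii) and Lemma \ref{root}(a) give $v\in W(u)\cap W(x)$. By Lemma \ref{pair}(a), $u\in W(x)$ or $x\in W(u)$. If only the latter holds, then $\tau^u(x)=2$, because $(0,1,2)$ does not occur. In either case $u,x$ have label $\tau^x(u)$. At each root of $p_0$, Lemma \ref{proj}(b) now gives $\psi_x=\phi_u=\psi_v$. As $\Pi f=0$, we get $\Pi y=0$ at both roots, and so $y=0$. This says that $a_{K^v}(v)+s\e_v=a_{K^x}(x)+s\e_x$, and the $x$-entry shows that $s=1$.
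\end{proof}

\begin{thm}\label{caseC}
Case (C) is impossible.
\end{thm}
\begin{proof}
Take a move at $v\in V_0$ with $K^v\not\cong K$, and put $D=D_v$. Choose $w\in W_{20}(v)$ if this set is nonempty. Otherwise choose $w\in W_{10}(v)$; in that case $c\beta_1<0$ by \eqref{N} and Theorem \ref{structure}(ii). In both cases $w\sim v$, and $p_w,p_0$ are coprime.

Apply Lemma \ref{same} in $K^v$ to the reverse move at $v$. It shows that $w$ has exactly one move in $K^v$, to the graph $K''$ in which its closed neighbourhood is $N_K[v]$. By Lemma \ref{moves}(a), $\K$ has exactly two isomorphism classes, so $K''\cong K$. Exchanging the names of $v$ and $w$ in $K''$ gives an extension $K^*\cong K$ of $K-w$ in which $w$ has neighbourhood $D$. In particular $|D|=\deg w$ and $D\setminus N(w)\subseteq V_0$. We show that every move at $w$ in $K$ leads to $K^*$, which contradicts Lemma \ref{moves}(a).

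Fix a move at $w$, and one at each vertex of $V_0\setminus\{v\}$. For $x\in V_0\setminus W(w)$ we have
\begin{equation}\label{last}
\ip{\one_{D_x}}{z_w}=\ip{a_K(x)+\e_x-z_x}{z_w}=-\ip{z_x}{z_w}.
\end{equation}
Lemma \ref{pair}(c) gives $\ip{T_v^0}{z_w}=0$, that is, $\ip{z_v}{z_w}=\kappa_w$. So $\ip{\one_D}{z_w}=-\kappa_w$, and $w$ loses no neighbour in $D$. Since $|D|=\deg w$, it remains to show that $w$ gains every $x\in D\setminus N(w)$.

Suppose that $D_x\ne D$. By Lemma \ref{same}, $x\notin W(v)$. Likewise each $x'\in W(v)\cap V_0$ has $D_{x'}=D$ and $x\notin W(x')$, so $x\sim x'$. Thus $x$ is adjacent to every vertex where $z_v=-1$. As $\ip{a_K(x)}{z_v}=0$, it is adjacent to every vertex where $z_v=1$, including $w$. This is false, so $D_x=D$.

Finally suppose that $x\notin W(w)$. Then \eqref{last} gives $\ip{z_x}{z_w}=\kappa_w>0$, so $w\in W(x)$ by Lemma \ref{pair}(a). Since $w\nsim x$, the pair is one-sided of pattern $(2,1,0)$ or $(1,2,0)$. The first does not occur. In the second, $w$ has type $1$, so $Q=-c/\beta_1>0$, and Lemma \ref{pair}(d) gives $\ip{z_x}{z_w}\le0$. Hence $x\in W(w)$, as required.
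\end{proof}

Theorem \ref{equit}, Proposition \ref{caseB} and Theorem \ref{caseC} exclude the three cases of Proposition \ref{reduction}. This proves Theorem \ref{main}.

\end{document}
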